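\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\newcommand{\UU}{\mathcal{U}}
\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\seq}{\mathrel{=^{\mathrm{s}}}}
\newcommand{\siso}{\mathrel{\simeq^{\mathrm{s}}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\idtoeqv}{\mathsf{idtoeqv}}
\newcommand{\isEquiv}{\mathsf{isEquiv}}
\newcommand{\lineToId}{\mathsf{lineToId}}
\newcommand{\GlueData}{\mathsf{GlueData}}
\newcommand{\Ext}[3]{\left\langle #2 \middle|^{#1}_{#3} \right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
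\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Univalence from a Single Line]{Univalence from a Single Line:\\[.1cm]
Gluing and the Slice of a Universe in Two-Level Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\emph{Gluing} is the operation from which cubical type theories derive univalence.
Kraus has shown that, in two-level type theory with an interval, univalence is
equivalent to each of four formulations of gluing.

We give a simpler proof of the full theorem. The weakest form of gluing, applied
to an equivalence $f:A\simeq B$, is a line from $(A,f)$ to $(B,\id_B)$ in the
type of maps into $B$. Turning this one line into an equality proves univalence.
The argument needs no coercion along the interval and no computation with the
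resulting equality, and it never uses the naturality axiom of the interval.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Gluing and univalence.}
Suppose that one type is given over a whole cube, and an equivalent type over a
part of it. Gluing extends the second type, together with the equivalence, to
the whole cube. Cohen, Coquand, Huber and M\"ortberg \cite{CCHM} use this
operation to prove univalence. Kraus \cite{Kraus} formulates it inside two-level
type theory (2LTT) and proves that, given an interval, it is \emph{equivalent}
to univalence.

His result \cite[Thm.~5.15]{Kraus} is a cycle of implications between univalence
and four gluing conditions. The strongest asks for contractibly unique gluing,
with strict boundary, along every cofibration. The weakest asks only for a line
of types and maps whose endpoints are correct up to inner equality. Most of the
work lies in getting from the weakest condition back to univalence. We replace
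that work by a chain of three equalities.

\paragraph{A single line.}
For a type $B$ in a universe $\UU$, consider the \emph{slice} over $B$ and its
subtype of equivalences,
\[
  S(B)\defeq\Sigma(X:\UU).\,(X\to B),
  \qquad
  E(B)\defeq\Sigma(X:\UU).\,(X\simeq B).
\]
Univalence says that every $E(B)$ is contractible. Weak gluing assigns to
$f:A\simeq B$ a family $G:I\to\UU$ and maps $u_t:G(t)\to B$. Together these form
one line in $S(B)$, and their boundary conditions say that this line runs from
$(A,f)$ to $(B,\id_B)$. The interval identifies the endpoints of any line in a
fibrant type, so
\[
  (A,f)\;=\;(G(0),u_0)\;=\;(G(1),u_1)\;=\;(B,\id_B)\qquad\text{in }S(B).
\]
Since being an equivalence is a proposition, the two ends are also equal in
$E(B)$. Thus $E(B)$ is contractible.

If one uses the line $G$ alone, one gets an equality $A=B$ and must then show
that coercion along it is $f$. In the slice, this fact is part of the
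\emph{type} of the equality, so there is nothing left to compute.

\paragraph{Contributions.}
\begin{itemize}[noitemsep]
  \item We prove the five-way equivalence at full strength
  (Theorem~\ref{thm:cycle}), using only the definition of a cofibration and the
  textbook facts listed in Section~\ref{sec:slice}. No result of \cite{Kraus} is
  assumed.
  \item The proof uses fewer hypotheses. The interval need not satisfy
  naturality, and the first four conditions remain equivalent without inner
  function extensionality (Corollary~\ref{cor:hyp}).
\end{itemize}
The proofs below have not been machine-checked.

\paragraph{Related work.}
\emph{The original proof.}
The theorem and the definitions of Glue data, weak Glue structures and path
intervals are due to Kraus, whose proof is the only earlier one we know of. Our
direction from univalence to gluing is his \cite[Lem.~5.1, Thm.~5.4]{Kraus}; it
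is already short, and we include it for completeness.

For the converse, he defines coercion along lines of types and derives two laws
for it from the naturality axiom: coercion commutes with fiberwise maps, and it
is trivial in constant families \cite[Lem.~5.8]{Kraus}. He then builds a map
$(A\simeq B)\to(A=B)$ and shows, using these laws and the groupoid laws, that it
is a section of $\idtoeqv$ \cite[Thm.~5.14]{Kraus}. He concludes with a retract
argument of Licata and Escard\'o (\cite[Lem.~5.10]{Kraus}; see also
\cite[\S3]{OP}). None of these steps occurs below.

His proof of the first coercion law does regard a fiberwise map as a line,
namely in $\Sigma(X,Y:\UU).\,(X\to Y)$, and then uses naturality to identify the
two projections of the resulting equality. Our observation is that, with the
codomain held fixed, the mere existence of such an equality already gives the
theorem.

\emph{Cubical proofs of univalence.}
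The idea of using gluing to contract $E(B)$ is from \cite[\S7.2]{CCHM}, and it
has a semantic counterpart in the equivalence extension property
\cite{KL,Sattler}. That proof first shows that $\mathsf{unglue}$ is an
equivalence over the whole cube. A variant familiar from cubical libraries such
as the 1Lab \cite{1Lab} builds a line of types and maps and fills in the
$\isEquiv$ witnesses over it, using that they are propositions. This variant is
the closest relative of our argument. Both cubical proofs rely on Kan operations
to lift the line to $E(B)$, and for a weak Glue structure such a lift need not
exist (Remark~\ref{rem:interior}). We pass to an equality first, so no lift is
needed.

\section{Two-level type theory and the slice of a universe}

\subsection{Background: extensions along cofibrations}

We work in the 2LTT of \cite{ACKS}, with the conventions of
\cite[\S2.1]{Kraus}. The \emph{inner} level is intensional Martin-L\"of type
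theory with universes, identity types $a=b$ and function extensionality. The
\emph{outer} level has a \emph{strict} equality $a\seq b$ with uniqueness of
identity proofs (UIP) and function extensionality. Inner types are silently
regarded as outer types, and this conversion preserves $\Pi$, $\Sigma$ and
$\one$. For elements of an inner type there is a map
$\iota:(a\seq b)\to(a=b)$.

An outer type is \emph{fibrant} if it comes with a strict isomorphism ($\siso$)
to an inner type, and its homotopical properties are those of that inner type.
By $\iota$, strictly isomorphic inner types are equivalent, so contractibility
does not depend on the choice. As usual, ``there is'' and ``if and only if''
refer to constructions, without truncation.

A \emph{fibration} is a map with fibrant strict fibers, and it is \emph{trivial}
if these are contractible. A map $i:\Phi\to\Gamma$ is a \emph{cofibration} if,
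for each strictly commuting square from $i$ to a fibration, the type of strict
diagonal fillers is fibrant, and is contractible when the fibration is trivial
\cite[Def.~3.13, Rem.~3.14]{ACKS}.

Let $W$ be a family of inner types over $\Gamma$, of any size, and let
$w_0:\prod_{\phi:\Phi}W(i\phi)$. The \emph{extension type} \cite{RS,Kraus} is
\[
  \Ext{i}{\Pi_\Gamma W}{w_0}\;\defeq\;
  \Sigma\bigl(w:\textstyle\prod_{\gamma:\Gamma}W(\gamma)\bigr).\,(w\circ i\seq w_0).
\]
Up to strict isomorphism, this is the type of fillers of the square from $i$ to
the projection $\Sigma_\Gamma W\to\Gamma$ with top
$\phi\mapsto(i\phi,w_0\phi)$ and bottom $\id_\Gamma$. The strict fibers of the
projection are the types $W(\gamma)$. So the definition of a cofibration gives
the following (cf.\ \cite[Lem.~3.18]{ACKS}).
\begin{enumerate}
  \item[(C)] If $i$ is a cofibration, then $\Ext{i}{\Pi_\Gamma W}{w_0}$ is
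  fibrant, and it is contractible if every $W(\gamma)$ is.
\end{enumerate}

\subsection{Maps and equivalences into a type}\label{sec:slice}

From now on, $\UU$ is a fibrant universe. It is \emph{univalent} if
$\idtoeqv:(X=Y)\to(X\simeq Y)$ is an equivalence for all $X,Y:\UU$. We write
$b_*:X\to Y$ for the function underlying $\idtoeqv(b)$, so that
$\refl_*\sim\id$. For $B:\UU$, the types $S(B)$ and $E(B)$ of the introduction
are inner types in a larger universe, and $|{-}|:E(B)\to S(B)$ forgets the
$\isEquiv$ witness.

Besides path induction and function extensionality, we use these facts from
\cite{HoTT}.
\begin{itemize}[noitemsep]
  \item The type $\Sigma(y:Y).\,(y=y_0)$ is contractible, and a map out of a
  contractible type is an equivalence exactly when its codomain is contractible
  (\S3.11).
  \item A fiberwise map consists of equivalences exactly when its total map is
  an equivalence (Thm.~4.7.7).
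  \item The type $\isEquiv(v)$ is a proposition (Ch.~4), and two elements of a
  sum of propositions are equal if their first components are (Lem.~3.5.1).
\end{itemize}
They have three standard consequences; for the first, see also
\cite[Thm.~17.1.1]{Rijke}.

\begin{lemma}[The types $E(B)$ and $S(B)$]\label{lem:std}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
  \item $\UU$ is univalent if and only if $E(B)$ is contractible for every
  $B:\UU$.
  \item For $x,y:E(B)$, if $|x|=|y|$ then $x=y$.
  \item In $S(B)$, we have $(X,v)=(Y,w)$ if and only if there is $b:X=Y$ with
  $v\sim w\circ b_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For fixed $B$, the total map of $\idtoeqv$ goes from the contractible type
$\Sigma(X:\UU).\,(X=B)$ to $E(B)$. Apply the first two facts.

(b) After reassociation, $E(B)$ is a sum of propositions over $S(B)$. Apply the
third fact.

(c) From left to right, use path induction and take $b\defeq\refl$. From right
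to left, use path induction on $b$. The hypothesis then gives $v\sim w$, hence
$v=w$ and $(X,v)=(X,w)$.
\end{proof}

\section{Gluing}

We recall the formulations of gluing from \cite[Defs.~4.3, 5.2, 5.11]{Kraus}.
The strict ones describe sections of $E$, and the weak one describes lines in
$S$.

\subsection{Glue data as sections}

\begin{definition}[Glue data]\label{def:glue}
Let $i:\Phi\to\Gamma$ be a cofibration. An \emph{input} consists of
$A:\Gamma\to\UU$, $T:\Phi\to\UU$ and
$e:\prod_{\phi:\Phi}T(\phi)\simeq A(i\phi)$. An element of
$\GlueData_{i,\UU}(A,T,e)$ consists of
\[
  G:\Gamma\to\UU,\qquad p:G\circ i\seq T,\qquad
  u:\textstyle\prod_{\gamma:\Gamma}G(\gamma)\simeq A(\gamma),
\]
and a proof that each $u_{i\phi}$, with its source transported along $p$, is
strictly equal to $e_\phi$. A \emph{Glue structure} for $(i,\UU)$ chooses such
an element for every input. The pair $(i,\UU)$ has \emph{contractible Glue
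data} if this type is contractible for every input.
\end{definition}

\begin{lemma}[Glue data are extensions]\label{lem:sections}
For every input,
\[
  \GlueData_{i,\UU}(A,T,e)\;\siso\;
  \Ext{i}{\textstyle\prod_{\gamma:\Gamma}E(A\gamma)}{\lambda\phi.(T\phi,\,e_\phi)}.
\]
In particular, by \textup{(C)}, the type of Glue data is fibrant.
\end{lemma}
\begin{proof}
Pairs $(G,u)$ correspond strictly to sections
$w\defeq\lambda\gamma.(G\gamma,u_\gamma)$. The two remaining components of the
Glue data state, one coordinate at a time, that $w(i\phi)\seq(T\phi,e_\phi)$ for
all $\phi$. By outer function extensionality, they exist exactly when $w$
satisfies the boundary condition on the right. Both conditions are strict
propositions, so they are strictly isomorphic.
\end{proof}

\subsection{Weak gluing as lines}

Let $I$ be any outer type with points $0,1:I$. A \emph{line} in $Y$ is a
function $I\to Y$.

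\begin{definition}[Weak Glue structure]\label{def:weak}
A \emph{weak Glue structure} for $(I,0,1,\UU)$ provides, for all $A,B:\UU$ and
$f:A\simeq B$,
\begin{enumerate}[label=(\roman*),noitemsep]
  \item a family $G:I\to\UU$ with functions $u_t:G(t)\to B$ for $t:I$;
  \item an inner equality $b_0:G(0)=A$ with $u_0\sim f\circ(b_0)_*$;
  \item an inner equality $b_1:G(1)=B$ with $u_1\sim(b_1)_*$.
\end{enumerate}
\end{definition}

\begin{lemma}[Weak gluing is a line in the slice]\label{lem:lines}
There is a weak Glue structure for $(I,0,1,\UU)$ if and only if, for all
$B:\UU$ and $x:E(B)$, there is a line $g:I\to S(B)$ with $g(0)=|x|$ and
$g(1)=(B,\id_B)$.
\end{lemma}
\begin{proof}
Write $x$ as $(A,f)$. Item (i) is a line $g(t)\defeq(G(t),u_t)$. By
Lemma~\ref{lem:std}(c), items (ii) and (iii) are interderivable with the two
endpoint equalities.
\end{proof}

\section{Gluing and univalence are equivalent}

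\subsection{From univalence to Glue data: extending sections}

\begin{theorem}[Univalence gives contractible Glue data]\label{thm:strong}
If $\UU$ is univalent, then $(i,\UU)$ has contractible Glue data for every
cofibration $i$.
\end{theorem}
\begin{proof}
Each $E(A\gamma)$ is contractible by Lemma~\ref{lem:std}(a). By (C), so is the
extension type of Lemma~\ref{lem:sections}.
\end{proof}

\subsection{From weak gluing to univalence: a single line}

\begin{definition}[Path interval, {\cite[Def.~5.6]{Kraus}}]\label{def:interval}
An outer type $I$ with points $0,1:I$ is a \emph{path interval} when it has the
following structure.
\begin{enumerate}[label=(I\arabic*),noitemsep]
  \item The endpoint map $i_\partial:\one+^{\mathrm{s}}\one\to I$ is a
  cofibration.
  \item For each fibrant type $Y$, of any size, there is
  $\lineToId_Y:\prod_{g:I\to Y}\,g(0)=g(1)$.
  \item (Naturality.) For fibrant $Y,Z$ and all $h:Y\to Z$ and $g:I\to Y$, we
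  have $\lineToId_Z(h\circ g)=\mathsf{ap}_h(\lineToId_Y(g))$.
\end{enumerate}
\end{definition}

\begin{theorem}[Weak gluing gives univalence]\label{thm:weak}
If $(I,0,1)$ satisfies \textup{(I2)} and there is a weak Glue structure for
$(I,0,1,\UU)$, then $\UU$ is univalent.
\end{theorem}
\begin{proof}
Let $B:\UU$ and $x:E(B)$, and let $g:I\to S(B)$ be the line of
Lemma~\ref{lem:lines}. Then
\[
  |x|\;=\;g(0)\;=\;g(1)\;=\;(B,\id_B),
\]
where the middle equality is $\lineToId_{S(B)}(g)$. By Lemma~\ref{lem:std}(b),
$x=(B,\id_B)$ in $E(B)$. Thus $E(B)$ is contractible, and
Lemma~\ref{lem:std}(a) applies.
\end{proof}

\begin{remark}[The line need not lift to $E(B)$]\label{rem:interior}
Adjoin an isolated point to $I$. The operations $\lineToId$ extend by ignoring
the new point, and a weak Glue structure extends by placing the map $\zero\to B$
there. For inhabited $B$, this map is not an equivalence. So the $\isEquiv$
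witnesses cannot in general be filled in along the line, as they are in the
cubical proofs.
\end{remark}

\subsection{Closing the cycle}

\begin{theorem}[Univalence and gluing, {\cite[Thm.~5.15]{Kraus}}]\label{thm:cycle}
For a path interval $I$ and a fibrant universe $\UU$, these conditions are
equivalent:
\begin{enumerate}[noitemsep]
  \item $\UU$ is univalent;
  \item $(i,\UU)$ has contractible Glue data for every cofibration $i$;
  \item $(i_\partial,\UU)$ has contractible Glue data;
  \item $(i_\partial,\UU)$ has a Glue structure;
  \item $(I,0,1,\UU)$ has a weak Glue structure.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:strong} gives $(1)\Rightarrow(2)$, and (I1) gives
$(2)\Rightarrow(3)$. Centers of contraction give $(3)\Rightarrow(4)$.

For $(4)\Rightarrow(5)$, let $B:\UU$ and $x:E(B)$. Take the input whose family
over $I$ is constantly $B$, and whose pair $(T,e)$ is $x$ at the left endpoint
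and $(B,\id_B)$ at the right one. By Lemma~\ref{lem:sections}, the Glue
structure yields
\begin{equation}\label{eq:line}
  w:I\to E(B)\qquad\text{with}\qquad w(0)\seq x,\quad w(1)\seq(B,\id_B).
  \tag{$*$}
\end{equation}
Applying $|{-}|$ and then $\iota$ to these two equations shows that
$t\mapsto|w(t)|$ is a line as in Lemma~\ref{lem:lines}.

Finally, $(5)\Rightarrow(1)$ is Theorem~\ref{thm:weak}.
\end{proof}

\section{Conclusions: What the equivalence depends on}

\paragraph{The hypotheses.}
The proof is now complete, and one can read off which assumptions it uses.

\begin{corollary}[Fewer hypotheses]\label{cor:hyp}
In Theorem~\ref{thm:cycle}:
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
  \item naturality \textup{(I3)} can be omitted, and \textup{(I2)} is needed
  only for the types $S(B)$;
  \item assuming \textup{(I1)} and \textup{(I2)}, conditions
  \textup{(1)--(4)} are equivalent without inner function extensionality;
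  \item conditions \textup{(1)} and \textup{(2)} are equivalent without any
  interval.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) The only use of (I2) is in Theorem~\ref{thm:weak}, and (I3) is never used.

(b) Inner function extensionality enters only through parts (b) and (c) of
Lemma~\ref{lem:std}. These are not used for
$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ or for \eqref{eq:line}. Given
\eqref{eq:line}, the maps $\iota$ and $\lineToId_{E(B)}$ yield
$x=w(0)=w(1)=(B,\id_B)$. So $E(B)$ is contractible, and (1) follows.

(c) Theorem~\ref{thm:strong} involves no interval. Conversely, the map from the
strict empty type to $\one$ is a cofibration, because its types of fillers are
the strict fibers of the given fibration. By Lemma~\ref{lem:sections}, its type
of Glue data over $B$ is strictly isomorphic to $E(B)$. So (2) implies (1).
\end{proof}

Condition (I2) cannot simply be dropped as well. For
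$I\defeq\one+^{\mathrm{s}}\one$, the map $i_\partial$ is the identity, so (I1)
and (3)--(5) hold for every universe. This includes the non-univalent universes
of the model in which both levels are interpreted by sets.

\paragraph{The comparison of theories.}
Kraus applies his theorem to compare two extensions of 2LTT with a path interval
\cite[Thm.~6.3]{Kraus}. One postulates univalence for all inner universes. The
other postulates, for all inner universes, Glue structures along all
cofibrations with cofibrant domain. (A type is \emph{cofibrant} if the map into
it from the strict empty type is a cofibration.)

This comparison follows from the proof above. Theorem~\ref{thm:strong} defines
the gluing constants from the univalence constants. The finite type
$\one+^{\mathrm{s}}\one$ is cofibrant \cite[Lem.~3.25]{ACKS}, so
$(4)\Rightarrow(1)$ defines the univalence constants from the gluing constants.
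The postulates have no computation rules, so substituting these definitions
sends derivations to derivations and leaves the common language unchanged. The
two theories therefore interpret each other and prove the same judgments of that
language. Whether the interval can be removed from the univalent side is a
separate question, which we do not address.

\begin{thebibliography}{99}

\bibitem{1Lab}
The 1Lab Development Team.
\emph{The 1Lab}, module \texttt{1Lab.Univalence}. \url{https://1lab.dev}.

\bibitem{ACKS}
D.~Annenkov, P.~Capriotti, N.~Kraus and C.~Sattler.
Two-level type theory and applications.
\emph{Mathematical Structures in Computer Science} 33(8):688--743, 2023.
arXiv:1705.03307.

\bibitem{CCHM}
C.~Cohen, T.~Coquand, S.~Huber and A.~M\"ortberg.
Cubical type theory: a constructive interpretation of the univalence axiom.
In \emph{TYPES 2015}, LIPIcs 69, 5:1--5:34, 2018. arXiv:1611.02108.

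\bibitem{KL}
K.~Kapulkin and P.~L.~Lumsdaine.
The simplicial model of univalent foundations (after Voevodsky).
\emph{Journal of the European Mathematical Society} 23(6):2071--2126, 2021.

\bibitem{Kraus}
N.~Kraus.
Extension types for free: cofibrations, gluing, and univalence in two-level type
theory. arXiv:2607.27387, 2026.

\bibitem{OP}
I.~Orton and A.~M.~Pitts.
Decomposing the univalence axiom.
In \emph{TYPES 2017}, LIPIcs 104. arXiv:1712.04890.

\bibitem{RS}
E.~Riehl and M.~Shulman.
A type theory for synthetic $\infty$-categories.
\emph{Higher Structures} 1(1):147--224, 2017.

\bibitem{Rijke}
E.~Rijke.
\emph{Introduction to Homotopy Type Theory}. arXiv:2212.11082, 2022.

\bibitem{Sattler}
C.~Sattler.
The equivalence extension property and model structures.
arXiv:1704.06911, 2017.

\bibitem{HoTT}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
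Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
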